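\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\AA{\mathbf{A}}
\def\NN{\mathbf{N}}
\def\QQ{\mathbf{Q}}
\def\ZZ{\mathbf{Z}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\GL{\mathrm{GL}}
\def\id{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\CT}{CT}

\title[$K$-classes of matrix orbit closures by straightening]{Equivariant $K$-theory classes of matrix orbit closures by straightening}
\author{Claude}
\date{Autonomous unpublished manuscript}

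\begin{document}

\begin{abstract}
Berget and Fink expressed the equivariant $K$-class of the closure of a $\GL_r\times(k^\times)^n$ orbit of $r$-by-$n$ matrices in terms of a matroid. We give a short proof of their theorem using only linear algebra and geometric series. The proof is valid in every characteristic and for matrices of every rank. Its main step is a short exact sequence that straightens a product of spaces of linear forms into products of nested spaces, which have monomial bases.
\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $r$ and $n$ and an algebraically closed field $k$ of any characteristic. The group $G=\GL_r\times T^n$, where $T^n=(k^\times)^n$, acts on the space $\AA^{r\times n}$ of $r$-by-$n$ matrices through row operations and column scalings. For $v\in\AA^{r\times n}$ with columns $v_1,\dots,v_n$, the \emph{matrix orbit closure} $X_v$ is the Zariski closure of $\GL_r\,v\,T^n$. Its class in $K^G_0(\AA^{r\times n})$ is a Laurent polynomial in row variables $u_1,\dots,u_r$ and column variables $t_1,\dots,t_n$.

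Let $M$ be the matroid of $v$, with ground set $[n]=\{1,\dots,n\}$. For a permutation $w=(w_1,\dots,w_n)\in S_n$, let $B(w)$ be the lexicographically first basis of $M$ in the order $w$. Thus $w_m\in B(w)$ exactly when $v_{w_m}$ is outside the span of $v_{w_1},\dots,v_{w_{m-1}}$. The purpose of this paper is to give an elementary proof of the following theorem.

\begin{Atheorem}\label{thm:a}
Let $v\in\AA^{r\times n}$ be a matrix of any rank, with matroid $M$.
\begin{enumerate}
\item The class of $X_v$ in $K^G_0(\AA^{r\times n})$ depends only on $M$.
\item The rational function
\[
\K(M)=\sum_{w\in S_n}\ \prod_{j\notin B(w)}\prod_{i\in[r]}(1-u_it_j)\cdot\prod_{m=1}^{n-1}\frac1{1-t_{w_{m+1}}/t_{w_m}}
\]
lies in $\ZZ[u_1,\dots,u_r,t_1,\dots,t_n]$ and is equal to this class.
\end{enumerate}
\end{Atheorem}

In characteristic zero, and with $v$ of rank $r$ in part (2), this is the main theorem of Berget and Fink \cite[Theorem~A]{BF}. They first show that $X_v$ has rational singularities, by combining a multidegree formula of Li \cite{Li} with theorems of Brion \cite{Brion} and of Kempf and Ramanathan \cite{KR}. They deduce a vanishing theorem on torus orbit closures in the Grassmannian, and finish by equivariant localization. We neither use nor reprove those geometric results.

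We compute the Hilbert series of $X_v$ directly. Each graded piece of the coordinate ring is a product of spaces of linear forms in a polynomial ring, and the following statement is all we need to know about such products.

\begin{Atheorem}\label{thm:b}
Let $V_1,\dots,V_d$, $d\geq2$, be spaces of linear forms in a polynomial ring over $k$. Put $V_{12}=V_1+V_2$ and $P=V_3\cdots V_d$. Then the diagonal and difference maps form an exact sequence
\[
0\to V_1V_2P\to V_1V_{12}P\oplus V_{12}V_2P\to V_{12}V_{12}P\to0.
\]
\end{Atheorem}

Repeated use of this sequence reduces us to products of nested spaces. These have monomial bases that can be read from the matroid, which proves part (1) of Theorem~\ref{thm:a}. For part (2) we check that a sum over permutations obeys the same recursion and counts the same monomials.

Theorem~\ref{thm:b} follows in a few lines from the primary decomposition of a product of linear ideals, due to Conca and Herzog \cite[Lemma~3.2]{CH}. We need that decomposition in a single degree, and we include their short induction in Proposition~\ref{prop:CH}. The only result we quote without proof is the standard translation between $K$-classes and Hilbert series.

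The earlier work closest to ours is that of Derksen \cite{D07,D09}. He proved, in characteristic zero, that the equivariant Hilbert series of a product of linear ideals is a polymatroid invariant. Combined with Proposition~\ref{prop:ring} below, this already gives part (1) of Theorem~\ref{thm:a} in characteristic zero. His argument uses the regularity theorem of \cite{CH} to control the homology of a complex of Sidman, and it produces the series through a recursion on truncated symmetric functions, not in the form of part (2). The rings in Proposition~\ref{prop:ring} are among the multi-fiber rings studied by Bruns and Conca \cite{BC}. On the geometric side, Lee, Patel, Spink and Tseng \cite{LPST} found the Chow class of $X_v$ by degeneration, and Eur \cite{Eur} proved the vanishing theorem of \cite{BF} for symmetric and exterior powers in all characteristics.

Three further ingredients are elementary forms of ideas from toric geometry. The recursion given by Theorem~\ref{thm:b} has the shape of the quadratic relation among the simplicial generators in the $K$-rings of Larson, Li, Payne and Proudfoot \cite{LLPP}. The cancellation of poles in Proposition~\ref{prop:poles} is the usual one for localization on the permutohedral variety, as in \cite{BEST}. Expanding all summands in a common direction, as we do for Theorem~\ref{thm:ct}, is the cone flipping of Lawrence and Varchenko, which Fink and Speyer applied to matroids in \cite{FS}. Our contribution is the observation that characters of products of linear spaces satisfy the quadratic relation, and that this is enough to prove Theorem~\ref{thm:a}.

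\tableofcontents

\section{Background on $K$-classes and Hilbert series}

Grade the coordinate ring $k[x_{ij}]$ of $\AA^{r\times n}$ by giving $x_{ij}$ the weight $u_it_j$. The group $K^G_0(\AA^{r\times n})$ is the representation ring of $G$, which characters identify with $\ZZ[u_1^{\pm1},\dots,u_r^{\pm1},t_1^{\pm1},\dots,t_n^{\pm1}]^{S_r}$. Under this identification the class of a closed $G$-stable subvariety $X$ is
\begin{equation}\label{eq:dictionary}
[X]=\Hilb(k[X])\prod_{j\in[n]}\prod_{i\in[r]}(1-u_it_j),
\end{equation}
where $\Hilb$ is the multigraded Hilbert series; see \cite{Merkurjev} and \cite[Chapter~8]{MS}. These are the conventions of \cite{BF}.

Let $S=\Sym(k^r\otimes k^r)$, and let $e_1,\dots,e_r$ be the standard basis of $k^r$. We regard $S$ as the coordinate ring of the space of $r$-by-$r$ matrices, with $e_i\otimes\xi$ acting as the function $g\mapsto(g\xi)_i$. Give $e_i\otimes\xi$ the weight $u_i$, and write $\ch(V)\in\ZZ[u_1,\dots,u_r]$ for the Hilbert series of a finite dimensional graded subspace $V\subseteq S$. For $A\subseteq[n]$ put
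\[
y_{ij}=e_i\otimes v_j,\qquad W_A=\operatorname{span}\{y_{ij}:i\in[r],\ j\in A\},\qquad W_j=W_{\{j\}}.
\]
A product of subspaces of a ring means the span of the products of their elements. The empty product is $k$.

\begin{proposition}\label{prop:ring}
We have $\Hilb(k[X_v])=\sum_{a\in\NN^n}\ch(W_1^{a_1}\cdots W_n^{a_n})\,t^a$.
\end{proposition}

\begin{proof}
Pulling back along $(g,t)\mapsto gvt$ gives the graded homomorphism
\[
k[x_{ij}]\to S[t_1,\dots,t_n],\qquad x_{ij}\mapsto y_{ij}t_j.
\]
Since $G$ is dense in $\AA^{r\times r}\times\AA^n$, the kernel is the ideal of $X_v$. The image is $\bigoplus_a W_1^{a_1}\cdots W_n^{a_n}\,t^a$.
\end{proof}

\section{Products of spaces of linear forms}

In this section we prove Theorem~\ref{thm:b}. Let $W$ be a finite dimensional vector space and $V$ a subspace. For $0\neq f\in\Sym W$, let $\ord_V f$ be the largest $m$ such that $f$ lies in the $m$th power of the ideal generated by $V$, and put $\ord_V0=\infty$. In a basis of $W$ that extends a basis of $V$, this is the least degree of a term of $f$ in the variables from $V$. In particular,
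\begin{equation}\label{eq:ord}
\ord_V(xf)=\ord_Vf\qquad\text{for }x\in W\setminus V.
\end{equation}

\begin{proposition}[Conca, Herzog {\cite[Lemma~3.2]{CH}}]\label{prop:CH}
Let $V_1,\dots,V_d$ be subspaces of $W$, and write $V_J=\sum_{\ell\in J}V_\ell$. A form $f\in\Sym^dW$ lies in $V_1\cdots V_d$ if and only if
\begin{equation}\label{eq:CH}
\ord_{V_J}f\geq|J|\qquad\text{for all }J\subseteq[d].
\end{equation}
\end{proposition}

\begin{proof}
The condition is necessary, because at least $|J|$ of the factors lie in $V_J$. We prove sufficiency by induction on $d+\dim W$. The condition for $J=[d]$ says that $f\in\Sym^dV_{[d]}$, so we may assume that $W=V_{[d]}$. The cases $d=0$ and $W=0$ are trivial. Otherwise, as $k$ is infinite, we can choose a nonzero $x\in W$ lying outside every $V_J$ that is a proper subspace of $W$.

The image of $f$ in $\Sym(W/kx)$ satisfies \eqref{eq:CH} for the images of the $V_\ell$. By induction, $f=f_0+xg$ with $f_0\in V_1\cdots V_d$ and $g\in\Sym^{d-1}W$. Both $f$ and $f_0$ satisfy \eqref{eq:CH}, hence so does $xg$.

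Now $\ord_{V_J}g\geq|J|$ for every $J\subsetneq[d]$. This follows from \eqref{eq:ord} when $V_J\neq W$, and from $d-1\geq|J|$ when $V_J=W$. By induction again, $g\in\prod_{m\neq\ell}V_m$ for every $\ell\in[d]$. Writing $x=\sum_\ell x_\ell$ with $x_\ell\in V_\ell$, we obtain $xg=\sum_\ell x_\ell g\in V_1\cdots V_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}]
The two middle spaces have sum $V_{12}V_{12}P$, and each contains $V_1V_2P$. It remains to show that a form $f$ lying in both is in $V_1V_2P$. Let $J\subseteq[d]$. If $1\in J$, then the factors of $V_1V_{12}V_3\cdots V_d$ in the positions $J$ all lie in $V_J$. If $1\notin J$, the same is true of $V_{12}V_2V_3\cdots V_d$. In either case $\ord_{V_J}f\geq|J|$, so Proposition~\ref{prop:CH} applies.
\end{proof}

\section{Matroid invariance of the class of $X_v$}

By a \emph{list} we mean a sequence $\A=(A_1,\dots,A_d)$ of nonempty subsets of $[n]$, with repetitions allowed, taken up to reordering. A list is a \emph{chain} if its members are totally ordered by inclusion. Put
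\[
c(\A)=\ch(W_{A_1}\cdots W_{A_d}).
\]
The coefficients in Proposition~\ref{prop:ring} are the values of $c$ on lists of singletons. If $C=A_1\cup A_2$ then $W_C=W_{A_1}+W_{A_2}$, so Theorem~\ref{thm:b} gives the \emph{straightening relation}
\begin{equation}\label{eq:straighten}
c(A_1,A_2,\dots)=c(A_1,C,\dots)+c(C,A_2,\dots)-c(C,C,\dots).
\end{equation}
Here the dots stand for $A_3,\dots,A_d$.

\begin{proposition}\label{prop:determined}
A function from lists to an abelian group that satisfies \eqref{eq:straighten} is determined by its values on chains.
\end{proposition}

\begin{proof}
Fix $d$ and use descending induction on $\sum_\ell|A_\ell|\leq dn$. If $\A$ is not a chain, order it so that $A_1$ and $A_2$ are incomparable. Then $C$ is strictly larger than both, so all three lists on the right of \eqref{eq:straighten} have greater total size.
\end{proof}

After the columns of $v$ are suitably renumbered, any given chain consists of initial segments $[m]$ of $[n]$. To describe its product, define the \emph{column degree} of a monomial $y_{i_1j_1}\cdots y_{i_dj_d}$ to be the vector $b\in\NN^n$ with $t^b=t_{j_1}\cdots t_{j_d}$. For $F\subseteq[n]$ write
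\[
b(F)=\sum_{j\in F}b_j,\qquad z_\A(F)=\#\{\ell:A_\ell\subseteq F\}.
\]

\begin{proposition}\label{prop:chain}
Suppose that $\A$ consists of initial segments. Then $W_{A_1}\cdots W_{A_d}$ has a basis formed by those monomials of degree $d$ in the $y_{ij}$, $(i,j)\in[r]\times B(\id)$, whose column degree $b$ satisfies
\begin{equation}\label{eq:chain}
b([m])\geq z_\A([m])\qquad\text{for all }m\in[n-1].
\end{equation}
\end{proposition}

\begin{proof}
Write $A_\ell=[m_\ell]$ with $m_1\leq\dots\leq m_d$. The $y_{ij}$ with $j\in B(\id)$ are linearly independent, and those among them with $j\leq m$ span $W_{[m]}$. So the product has a basis consisting of the monomials in these variables that can be written as $y_{i_1j_1}\cdots y_{i_dj_d}$ with $j_\ell\leq m_\ell$ for all $\ell$. Such monomials satisfy \eqref{eq:chain}.

Conversely, take a monomial satisfying \eqref{eq:chain}, and sort its factors so that $j_1\leq\dots\leq j_d$. The inequality in \eqref{eq:chain} also holds for $m=n$, where both sides equal $d$. Thus $b([m_\ell])\geq z_\A([m_\ell])\geq\ell$, which gives $j_\ell\leq m_\ell$.
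\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}(1)]
By Proposition~\ref{prop:chain}, the matroid determines $c$ on chains. By Proposition~\ref{prop:determined} it determines $c$ on all lists. Now apply Proposition~\ref{prop:ring} and \eqref{eq:dictionary}.
\end{proof}

\begin{example}
Let $r=n=3$, and let the columns of $v$ be pairwise independent vectors in a plane. Put $E=[3]$, so that $W_A=W_E$ whenever $|A|\geq2$. Omitting braces from singletons, we straighten:
\begin{align*}
c(1,2,3)&=c(1,E,3)+c(E,2,3)-c(E,E,3)\\
&=c(1,E,E)+c(2,E,E)+c(3,E,E)-2c(E,E,E).
\end{align*}
Let $s_m$ be the complete symmetric polynomial of degree $m$ in $u_1,u_2,u_3$. Proposition~\ref{prop:chain} gives $c(j,E,E)=s_3+2s_2s_1$ and $c(E,E,E)=2s_3+2s_2s_1$. Hence the coefficient of $t_1t_2t_3$ in $\Hilb(k[X_v])$ is
\[
2s_2s_1-s_3=(u_1+u_2+u_3)^3-u_1u_2u_3.
\]
This agrees with the fact that $X_v$ is the hypersurface $\det=0$.
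\end{example}

\section{Explicit formula for the class of $X_v$}

For $w\in S_n$ put
\[
D(w)=\prod_{m=1}^{n-1}\frac1{1-t_{w_{m+1}}/t_{w_m}}=\prod_{m=1}^{n-1}\frac{t_{w_m}}{t_{w_m}-t_{w_{m+1}}}.
\]
Call a family $(f_w)_{w\in S_n}$ in $\ZZ[u,t^{\pm1}]$ \emph{compatible} if $f_w$ and $f_{w'}$ agree on $t_i=t_j$ whenever $w'$ is obtained from $w$ by exchanging two adjacent entries $i$ and $j$.

\begin{proposition}\label{prop:poles}
If $(f_w)$ is compatible, then $\sum_wf_wD(w)$ lies in $\ZZ[u,t^{\pm1}]$. It lies in $\ZZ[u,t]$ if every $f_w$ does.
\end{proposition}

\begin{proof}
The $D(w)$ have the common denominator $\prod_{i<j}(t_i-t_j)$. By unique factorization, it is enough to show that the sum has no pole along $t_i=t_j$. Only permutations in which $i$ and $j$ are adjacent can contribute a pole, and these come in pairs $w=(\dots,i,j,\dots)$ and $w'=(\dots,j,i,\dots)$. For such a pair,
\[
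f_wD(w)+f_{w'}D(w')=\frac{t_if_wQ-t_jf_{w'}Q'}{t_i-t_j},
\]
where $Q$ and $Q'$ are the products of the other $n-2$ factors of $D(w)$ and $D(w')$. They have no pole along $t_i=t_j$ and agree there. So the numerator vanishes on $t_i=t_j$.
\end{proof}

We use three families. Define $h_d(w)$, homogeneous of degree $d$ in $u$ and also in $t$, by
\begin{equation}\label{eq:h}
\sum_{d\geq0}h_d(w)=\prod_{j\in B(w)}\prod_{i\in[r]}\frac1{1-u_it_j}.
\end{equation}
It is the sum of the weights $u_{i_1}t_{j_1}\cdots u_{i_d}t_{j_d}$ of the monomials $y_{i_1j_1}\cdots y_{i_dj_d}$ with all $j_\ell\in B(w)$. For nonempty $A\subseteq[n]$, put $\tau_w(A)=t_j^{-1}$, where $j$ is the element of $A$ that comes last in $w$. Then the families
\begin{equation}\label{eq:families}
h_d(w),\qquad\prod_{j\notin B(w)}\prod_{i\in[r]}(1-u_it_j),\qquad\tau_w(A)
\end{equation}
are compatible. Indeed, suppose that $w$ and $w'$ differ by exchanging adjacent entries $i$ and $j$. The bases $B(w)$ and $B(w')$ have the same size and agree outside $\{i,j\}$, so they are equal or differ by exchanging $i$ and $j$. Likewise, the last elements of $A$ in $w$ and in $w'$ are equal or are $i$ and $j$.

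Products of compatible families are compatible. Hence, for each list $\A=(A_1,\dots,A_d)$, the sum
\[
\Phi(\A)=\sum_{w\in S_n}\tau_w(A_1)\cdots\tau_w(A_d)\,h_d(w)\,D(w)
\]
is a Laurent polynomial. Write $\CT\Phi(\A)\in\ZZ[u]$ for its constant term with respect to $t_1,\dots,t_n$.

\begin{theorem}\label{thm:ct}
For every list $\A$, we have $c(\A)=\CT\Phi(\A)$.
\end{theorem}

\begin{proof}
In any order $w$, the last element of $C=A_1\cup A_2$ is the last element of $A_1$ or of $A_2$. Therefore
\[
\bigl(\tau_w(A_1)-\tau_w(C)\bigr)\bigl(\tau_w(A_2)-\tau_w(C)\bigr)=0.
\]
Multiplying this out shows that $\Phi$ satisfies \eqref{eq:straighten}, one summand at a time. By Proposition~\ref{prop:determined} we may assume that $\A$ is a chain. Renumbering the columns only permutes the $t$ variables in the Laurent polynomial $\Phi(\A)$, so we may further assume that $\A$ consists of initial segments. Write $z=z_\A$ and $w[m]=\{w_1,\dots,w_m\}$.

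Each summand of $\Phi(\A)$ has degree zero in $t$. We expand it as a Laurent series in $t_2/t_1,\dots,t_n/t_{n-1}$. For $\rho_m=t_{w_{m+1}}/t_{w_m}$ this means
\[
\frac1{1-\rho_m}=
\begin{cases}
\phantom{-}\sum_{\nu\geq0}\rho_m^\nu&\text{if }w_m<w_{m+1},\\[2pt]
-\sum_{\nu<0}\rho_m^\nu&\text{if }w_m>w_{m+1}.
\end{cases}
\]
Consider a monomial counted by $h_d(w)$, with column degree $b$. The last element of $A_\ell$ lies in $w[m]$ exactly when $A_\ell\subseteq w[m]$. So, for $m\in[n-1]$, the product
\[
t^b\,\tau_w(A_1)\cdots\tau_w(A_d)\,\rho_1^{\nu_1}\cdots\rho_{n-1}^{\nu_{n-1}}
\]
has total degree $b(w[m])-z(w[m])-\nu_m$ in $t_{w_1},\dots,t_{w_m}$. The product equals $1$ if and only if all these degrees vanish. Our monomial therefore contributes to the constant term exactly when
\begin{equation}\label{eq:contribute}
b(w[m])\geq z(w[m])\iff w_m<w_{m+1},\qquad\text{for all }m\in[n-1],
\end{equation}
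and it then contributes its $u$-weight, up to sign.

For $w=\id$ the sign is positive and \eqref{eq:contribute} is the condition \eqref{eq:chain}. By Proposition~\ref{prop:chain}, this summand contributes $c(\A)$.

It remains to show that \eqref{eq:contribute} cannot hold when $w\neq\id$. Suppose it does. Let $p$ be least with $w_p\neq p$, and define $m$ by $w_{m+1}=p$. Then $m\geq p$ and $w_m>w_{m+1}$. We have $b([p-1])\geq z([p-1])$: both sides are zero if $p=1$, and otherwise this is \eqref{eq:contribute} at position $p-1$. The set $w[m]$ contains $[p-1]$ but not $p$, so it contains the same initial segments as $[p-1]$. Hence
\[
b(w[m])\geq b([p-1])\geq z([p-1])=z(w[m]),
\]
which contradicts \eqref{eq:contribute} at position $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}(2)]
Apply Proposition~\ref{prop:poles} to the first two families in \eqref{eq:families}. It shows that $H_d=\sum_wh_d(w)D(w)$ and $\K(M)$ lie in $\ZZ[u,t]$. The polynomial $H_d$ is homogeneous of degree $d$ in $t$.

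Let $a\in\NN^n$ have sum $d$, and let $\A$ be the list with $a_j$ copies of $\{j\}$ for each $j$. Then $\Phi(\A)=t^{-a}H_d$. By Theorem~\ref{thm:ct}, the coefficient of $t^a$ in $H_d$ is $\ch(W_1^{a_1}\cdots W_n^{a_n})$. Proposition~\ref{prop:ring} and \eqref{eq:h} now give, in $\QQ(t)[[u]]$,
\[
\Hilb(k[X_v])=\sum_{d\geq0}H_d=\sum_{w\in S_n}D(w)\prod_{j\in B(w)}\prod_{i\in[r]}\frac1{1-u_it_j}.
\]
Substituting this in \eqref{eq:dictionary} yields $[X_v]=\K(M)$.
\end{proof}

\begin{remark}
The compatibility of the families in \eqref{eq:families} does not require a realization of $M$. So Proposition~\ref{prop:poles} shows that $\K(M)$ is a polynomial for every matroid. In \cite[Section~8]{BF} this is deduced from the realizable case by valuativity.
\end{remark}

\end{document}
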